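\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[margin=1.15in]{geometry}

\title[Hamilton cycles with many sinks]{Hamilton Cycles with Many Sinks in Digraphs of Minimum Total Degree $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\sm}{\setminus}
\newcommand{\nto}{\nrightarrow}

\begin{document}

\begin{abstract}
Fix $\eps>0$, let $n$ be large and let $G$ be a digraph on $n$ vertices in which the in- and outdegree of each vertex sum to at least $n$. We prove that $G$ contains every orientation of a Hamilton cycle which has at least $\eps n$ sinks and is not antidirected. For the antidirected orientation total degree $n+1$ suffices, which confirms a conjecture of DeBiasio and Molla for large $n$. Both bounds are sharp. For all but $2^{o(n)}$ orientations, this strengthens the semidegree theorem of DeBiasio, K\"uhn, Molla, Osthus and Taylor and removes the error term from a theorem of DeBiasio and Treglown.
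\end{abstract}

\maketitle

\section{Introduction}

The \emph{minimum total degree} $\delta(G)$ of a digraph $G$ is the least value of $d^+(v)+d^-(v)$, and its \emph{minimum semidegree} $\delta^0(G)$ is the least value of $\min\{d^+(v),d^-(v)\}$. Ghouila-Houri \cite{GH} showed that a strongly connected digraph on $n$ vertices with $\delta(G)\ge n$ has a directed Hamilton cycle. In particular, $\delta^0(G)\ge n/2$ is sufficient.

For the other orientations of a Hamilton cycle, the semidegree problem has been solved for large $n$. H\"aggkvist and Thomason \cite{HT1} showed that semidegree $n/2+n^{5/6}$ forces all of them. DeBiasio and Molla \cite{DM} proved that the threshold for the antidirected cycle is $n/2+1$, and the remaining orientations are covered by the following theorem. (For oriented graphs, see \cite{HT2,Kelly,WWZ}.)

\begin{theorem}[DeBiasio, K\"uhn, Molla, Osthus \& Taylor, \cite{DKMOT}]\label{thm:DKMOT}
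If $n$ is sufficiently large, then every digraph $G$ on $n$ vertices with $\delta^0(G)\ge n/2$ contains each orientation of a Hamilton cycle which is not antidirected.
\end{theorem}

The condition $\delta(G)\ge n$ is much weaker. It allows vertices of indegree one, and every tournament misses it by only one. Following a question of Grant \cite{Grant}, DeBiasio and Molla \cite[Conjecture 1.7]{DM} conjectured that for even $n$ the condition $\delta(G)\ge n+1$ forces an antidirected Hamilton cycle. The best result so far on total degree is approximate. A proof of it which avoids the regularity lemma was recently given by DeBiasio \cite{D}.

\begin{theorem}[DeBiasio \& Treglown, \cite{DT}]\label{thm:DT}
Let $\eta>0$ and let $n$ be sufficiently large. Every digraph $G$ on $n$ vertices with $\delta(G)\ge(1+\eta)n$ contains each orientation of a Hamilton cycle which is not directed.
\end{theorem}

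DeBiasio and Treglown asked for a sharp version of Theorem~\ref{thm:DT} in the spirit of Theorem~\ref{thm:DKMOT}. We obtain one for all cycles with linearly many sinks. No assumption on connectivity or semidegree is needed.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there is an $n_0$ with the following property. Let $G$ be a digraph on $n\ge n_0$ vertices and let $C$ be an oriented cycle on $n$ vertices with at least $\eps n$ sinks. Suppose that either $\delta(G)\ge n$ and $C$ is not antidirected, or $\delta(G)\ge n+1$. Then $G$ contains a copy of $C$.
\end{theorem}

The antidirected case is the conjecture of DeBiasio and Molla for large $n$. Letting $\eps$ tend to zero slowly, we see that the theorem applies to all but $2^{o(n)}$ of the $2^n$ orientations. It does not apply to cycles with very few sinks, so it does not contain Theorems~\ref{thm:DKMOT} and~\ref{thm:DT} in full. Whether $\delta(G)\ge n$ also forces the remaining non-directed orientations is left open.

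The bound $n+1$ is sharp by an example of Cai \cite{Cai}. The bound $n$ cannot be lowered for any large $n$. For odd $n$, take the complete bipartite digraph whose class sizes differ by one. For even $n$, take disjoint complete digraphs $S,T$ of order $n/2$, fix $s\in S$ and $t\in T$, and add all edges from $s$ to $T$ and from $S$ to $t$. This digraph has $\delta=n-1$, and deleting $s$ and $t$ disconnects it. So every oriented Hamilton cycle has two antipodal edges from $S$ to $T$, and these point in opposite directions around the cycle. Hence no orientation invariant under a half-turn occurs.

Thomason \cite{Thom} proved that large tournaments contain every oriented Hamilton path, and it was asked in \cite{DT} how far this extends to digraphs with $\delta(G)\ge n-1$. Theorem~\ref{thm:main} gives the following partial answer. Two disjoint complete digraphs show that its degree condition is sharp.

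\begin{cor}
Let $\eps>0$, let $n$ be sufficiently large and let $G$ be a digraph on $n$ vertices with $\delta(G)\ge n-1$. Then $G$ contains every oriented path on $n$ vertices with at least $\eps n$ sinks, and every oriented path on at most $(1-\eps)n$ vertices.
\end{cor}

\begin{proof}
Add to $G$ a vertex joined in both directions to all others, and close the path into a cycle which is not antidirected by adding one vertex. Theorem~\ref{thm:main} gives a copy of this cycle. In Section~\ref{sec:paths} we explain how to arrange that the two added vertices correspond to each other.
\end{proof}

\section{Proof sketch}

We use a stability argument. Three of the extremal structures come from the partition into sets $A,B,S,T$ used in \cite{DKMOT,DM}, and we keep the names $ST$-, $AB$- and $ABST$-extremal, although our definitions differ in detail. The total degree condition also admits an infinite family of further structures, which we call \emph{$q$-layered}. Here a set $B$ of about $n/q$ vertices is joined in both directions to a blow-up of the transitive tournament on $q-1$ vertices. These have no room to spare: if every maximal directed subpath of $C$ has $q$ edges, then a copy of $C$ needs at least $n/q$ vertices of $B$. In each extremal case we embed the exceptional vertices first and then colour the rest of $C$ so that the colour classes have exactly the right sizes.

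A non-extremal digraph need not be a robust expander. For instance, it may be close to a transitive tournament. In this case we cut $C$ into bounded paths, which contain almost all of the sinks, into directed pieces, and into a few short connections. The bounded paths are wound at random around the reduced digraph, an idea from \cite{HT2,Kelly}. We leave some of their sources empty and fill these at the very end by chains of exchanges. This step is in the spirit of the absorbing method \cite{RRS} and of the proof of the Blow-up lemma \cite{KSS}.

Long directed pieces cannot be found in the reduced digraph, since they may depend on a handful of vertices. Instead we delete $o(n)$ vertices so that the strong components which remain are either hard to separate or tiny. This is a vertex analogue of the ordered partition in \cite{DT}. Deleting whole components preserves the exact degree condition in the other components. So a theorem of Berman and Liu gives a directed path through any chosen collection of them.

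Sections~\ref{sec:notation} and~\ref{sec:tools} contain notation and tools. The extremal cases occupy Sections~\ref{sec:ST}--\ref{sec:layered}, and the non-extremal case is treated in Section~\ref{sec:non}.

\section{Notation}\label{sec:notation}

Digraphs have no loops and at most one edge in each direction between two vertices. Vertices joined in both directions are \emph{double neighbours}. We write $d(v,X)$ for the number of edges between $v$ and $X$, counting both directions, $e(X,Y)$ for the number of edges from $X$ to $Y$, and $\ov X$ for the complement of $X$.

In an oriented path or cycle, a \emph{sink} has indegree two and a \emph{source} has outdegree two. Both are called \emph{switches}. The other vertices of degree two are \emph{through vertices}. A \emph{block} is a maximal directed subpath. We write $C=(v_1\dots v_n)$ and call the $v_i$ \emph{positions}. The edge $e_i$ between $v_i$ and $v_{i+1}$ is \emph{forward} if it leaves $v_i$, and \emph{backward} otherwise. A \emph{colouring} by a digraph $H$ is a homomorphism to $H$. We write $a\ll b$ if $a$ is sufficiently small in terms of $b$ and the constants fixed before it.

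Suppose that Theorem~\ref{thm:main} fails for some $\eps$. We fix a sequence of counterexamples $(G,C)$ with $n\to\infty$ and write $V=V(G)$. All asymptotic notation refers to this sequence and is uniform over the vertices concerned. We pass to subsequences freely. In particular, each set that we name may be taken to be either \emph{large}, of size $\Omega(n)$, or \emph{small}, of size $o(n)$. A path is \emph{rich} if it has $\Omega(n)$ sinks. For numbers, $x\approx y$ means $x-y=o(n)$. For sets, $X\approx Y$ means that $X\triangle Y$ is small.

We write $X\to Y$ if $e(X,Y)=|X||Y|-o(n^2)$, and $X\nto Y$ if $e(X,Y)=o(n^2)$. We write $X\leftrightarrow Y$ if $X\to Y\to X$. Given boundedly many such relations between the classes of a partition, we can move $o(n)$ vertices to an exceptional set $Z$ so that each relation holds at every remaining vertex with $o(n)$ exceptions. We call this \emph{cleaning}.

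\section{Tools}\label{sec:tools}

\subsection{Paths and neighbourhoods}

\begin{theorem}[Berman \& Liu, \cite{BL}]\label{thm:BL}
Let $H$ be a strongly connected digraph with at least two vertices, and let $M\subseteq V(H)$. If the total degrees of any two non-adjacent vertices of $M$ sum to at least $2|H|-1$, then some directed cycle contains $M$.
\end{theorem}

Adding one vertex, or $r$ vertices, joined in both directions to all others gives the following.

\begin{cor}\label{cor:BL}
\begin{enumerate}[\rm(i)]
\item In any digraph $H$, some directed path contains all vertices of total degree at least $|H|-1$.
\item If $r\ge1$ is an integer and $\delta(H)\ge|H|-r$, then $H$ can be covered by at most $r$ disjoint directed paths.
\end{enumerate}
\end{cor}

The next count is similar to one in \cite[Section 2]{DT}. We also use it with all edges reversed.

\begin{prop}\label{prop:count}
Let $r\ge0$, let $\delta(H)\ge|H|-r$ and let $X,Y\subseteq V(H)$.
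\begin{enumerate}[\rm(i)]
\item $|X|\le|Y|+r+(2e(X,\ov Y))^{1/2}$.
\item At most $2s+r$ vertices of $H$ have outdegree at most $s$.
\item If $H=G$, $|X|\approx|Y|$ and $X\nto\ov Y$, then $\ov X\to X\sm Y\to Y$.
\end{enumerate}
\end{prop}

\begin{proof}
Summing the degrees in $A=X\sm Y$ gives
$$|A|(|H|-r)\le e(A,Y)+e(\ov X,A)+2e(X,\ov Y).$$
This implies (iii). It also gives $|A|(|X|-|Y|-r)\le2e(X,\ov Y)$, which implies (i) and, with $Y=\emptyset$, (ii).
\end{proof}

Let $H\subseteq G$ be as above, let $Q$ be an oriented path of bounded length and let $\xi>0$. The \emph{successors} of $X_0\subseteq V(H)$ along $Q$ are defined as follows. The set $X_i$ consists of the vertices of $H$ which can follow at least $\xi n$ vertices of $X_{i-1}$ along an edge oriented like the $i$th edge of $Q$. By Proposition~\ref{prop:count}(i),
\begin{equation}\label{eq:succ}
|X_i|\ge|X_{i-1}|-r-\sqrt{2\xi}\,n.
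\end{equation}
From any vertex of $X_i$ we can trace $Q$ back to $X_0$, with at least $\xi n$ choices at each step.

\subsection{Completing an embedding and crossing a sparse cut}

The following is proved by the exchange argument of Sauer and Spencer \cite{SS}.

\begin{prop}\label{prop:finish}
Let $H$ be a fixed digraph on $\{1,\dots,k\}$, with loops allowed. Let $V_1,\dots,V_k\subseteq V$ be disjoint large sets and put $\ell=\min|V_i|/(10k)$. Suppose that for each edge $ij$ of $H$, every vertex of $V_i\cup V_j$ lies in at most $\ell$ missing edges from $V_i$ to $V_j$. Let $Q\subseteq C$ be coloured by $H$, with exactly $|V_i|$ vertices of colour $i$. Then every colour-preserving embedding of an induced subgraph of $Q$ on $o(n)$ vertices extends to an embedding of $Q$.
\end{prop}

\begin{proof}
Extend it to a colour-preserving bijection under which as few edges as possible are missing from $G$. A missing edge has an end $v$ whose image was not prescribed. Consider exchanging the images of $v$ and another such vertex $v'$ of the same colour. For all but $(2+4k)\ell+o(n)$ vertices $v'$ of this colour, the exchange is allowed and makes all edges at $v$ and $v'$ present. This contradicts minimality.
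\end{proof}

When we apply this proposition, we first delete from $C$ the edges already embedded and the positions mapped outside the sets $V_i$. The neighbours of these positions will always have been embedded.

Let $S,T\subseteq V$ be disjoint. A \emph{bridge} is a triple of distinct vertices $x,u,y$ with $x\in S$, $y\in T$ and $d(u,\{x,y\})\ge3$. Its \emph{weight} is $d(u,\{x,y\})-2$. One of the pairs $xu$, $uy$ is joined in both directions, and we call the other the \emph{crossing edge}. Two consecutive edges of $C$ can be mapped to the bridge provided the one mapped to the crossing edge has the right direction. For weight two, both directions are allowed and either pair may serve as the crossing edge. Note that one of the two edges at a switch always has the right direction.

\begin{prop}\label{prop:bridge}
Any non-adjacent $x\in S$ and $y\in T$ are the ends of a bridge. Suppose that $S$ and $T$ are large and that each vertex in either has $o(n)$ neighbours in the other. Then there are disjoint bridges of total weight at least four.
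\end{prop}

\begin{proof}
For non-adjacent $x,y$ we have $\sum_{u\ne x,y}(d(u,\{x,y\})-2)\ge4$, which proves the first assertion. Suppose that a family of disjoint bridges of maximum total weight has weight at most three. Choose unused non-adjacent $x\in S$ and $y\in T$, neither adjacent to an end of a bridge on the opposite side. The ends of the bridges contribute at most zero to the sum. By maximality, a middle vertex contributes at most the weight of its bridge. So some unused $u$ forms a new bridge with $x$ and $y$, a contradiction.
\end{proof}

\subsection{Structure}

We call $G$ \emph{extremal} if it has one of the following forms.
\begin{itemize}
\item $G$ is \emph{$ST$-extremal} if it has a partition $S,T$ with $|S|\approx|T|$, $S\to S$, $T\to T$, $S\nto T$ and $T\nto S$.
\item $G$ is \emph{$ABST$-extremal} if it has a partition $A,B,S,T$ such that $A,B,S$ are large, $|A|\approx|B|$, and
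$$A\leftrightarrow B,\quad A\to S\to B\to T\to A,\quad A\cup S\nto A\cup T,\quad B\cup T\nto B\cup S.$$
\item For a fixed $q\ge2$, $G$ is \emph{$q$-layered} if it has a partition $B,X_1,\dots,X_{q-1}$ into sets of size $n/q+o(n)$ with $B\leftrightarrow X_i$ for all $i$, $X_i\to X_j$ for $i<j$, and $X_i\nto X_j$ for $i\ge j$. If $q=2$, we write $A=X_1$ and call $G$ \emph{$AB$-extremal}.
\end{itemize}
We call $G$ \emph{non-extremal} if it is not extremal along any subsequence.

\begin{lemma}\label{lem:structure}
If $G$ is non-extremal then, along a subsequence, there is a set $X\subseteq V$ such that the following hold.
\begin{enumerate}[\rm(N1)]
\item For every $\gamma>0$ there is a $\nu>0$ such that $e(W,\ov Y)+e(\ov W,Y)\ge\nu n^2$ for all $W,Y\subseteq V$ with $|W|,|\ov W|\ge\gamma n$.
\item For every $\tau>0$ there is a $\nu>0$ such that, if $|W|,|X\sm W|\ge\tau n$ and $e(W,\ov{Y^+})$, $e(\ov{Y^-},W)\le\nu n^2$, then $\max\{|Y^+|,|Y^-|\}\ge|W|+\nu n$.
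\item Either $X=V$, or $B=\ov X$ is large and there are disjoint $A,A'\subseteq X$ and a fixed $q\ge2$ as follows. We have $|A|\approx|B|$, $X\nto A$, $A'\to B\to A$ and $(q+1)|B|\ge n+\Omega(n)$. Moreover, $G[X]$ has $\Omega(n^q)$ directed paths on $q$ vertices from $A$ to $A'$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (N1) fails, then along a subsequence $W\nto\ov Y$ and $\ov W\nto Y$, where $W$ and $\ov W$ are large. By Proposition~\ref{prop:count}(i), $|W|\approx|Y|$. Put $A=W\sm Y$, $B=Y\sm W$, $S=W\cap Y$ and $T=\ov W\cap\ov Y$. If $A$ is small, the degree condition makes $G$ $ST$-extremal. Otherwise Proposition~\ref{prop:count}(iii) gives $A\leftrightarrow B$ and $A\to S\to B\to T\to A$. Then $G$ is $AB$-extremal if $S$ and $T$ are small, and $ABST$-extremal (after relabelling) if not. This proves (N1).

Call $X$ \emph{tight} if $X$ and $B=\ov X$ are large and there are sets $Y^\pm$ of size $|X|+o(n)$ with $X\nto\ov{Y^+}$ and $\ov{Y^-}\nto X$. If no subsequence has a tight set, then $X=V$ satisfies (N2). So let $X$ be tight, and put $A=X\sm Y^+$ and $A'=X\sm Y^-$. By (N1), one of these is large. If $A$ is large, then $B\to A$ by Proposition~\ref{prop:count}(iii). So almost all of $B$ lies in $Y^-$, and $|A'|\approx|B|$. By symmetry we obtain $|A|\approx|A'|\approx|B|$ and
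\begin{equation}\label{eq:tight}
B\to A\to\ov A,\qquad X\nto A,\qquad \ov{A'}\to A'\to B,\qquad A'\nto X.
\end{equation}
As $G$ is not $AB$-extremal, $X\sm A$ is large. So $A\cap A'$ is small by \eqref{eq:tight}, and we may take it to be empty.

Let $q=\lfloor\lim n/|B|\rfloor\ge2$. Suppose that $G[X]$ has only $o(n^q)$ directed paths on $q$ vertices. Let $\xi\to0$ slowly. For $i=1,\dots,q-1$, remove the set $X_i$ of vertices with fewer than $\xi n$ inneighbours in what is left of $X$. Only $o(n)$ vertices survive, and $X_i\nto X_j$ for $i\ge j$. The degrees in $X_i$ give $|X_i|\le|B|+o(n)$. By the choice of $q$ these bounds are all asymptotically tight, so $G$ is $q$-layered, a contradiction. Hence there are $\Omega(n^q)$ such paths. By \eqref{eq:tight}, in almost all of them the two ends can be replaced by almost any vertices of $A$ and $A'$. This proves (N3).

For (N2) it suffices to show that any tight set $X_0$, along any further subsequence, satisfies $X_0\approx X$. Suppose not, and let $A_0,A_0',B_0$ be the associated sets. Comparing inneighbourhoods in \eqref{eq:tight} shows that $A\cap A_0$ is small. So $A\leftrightarrow A_0$, and almost all of $A$ lies in $B_0$ and almost all of $A_0$ lies in $B$. Comparing sizes gives $A_0\approx B$. In the same way $A_0'\approx B$. But $A_0\cap A_0'$ is small.
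\end{proof}

\section{$G$ is $ST$-extremal}\label{sec:ST}

Here the only difficulty is to cross between $S$ and $T$ at the right places.

\begin{lemma}\label{lem:ST}
If $G$ is $ST$-extremal, then $G$ contains $C$.
\end{lemma}

\begin{proof}
Clean $S$ and $T$, and take a family of at most four disjoint bridges of maximum total weight. This weight is at least four. Extend $S,T$ to a partition $S^*,T^*$ of $V$ by adding each $z\in Z$ to a class to which it has degree at least $n/3$. Suppose that $x,u,y$ is a bridge of weight one in the family and that $u$ is a double neighbour of $x\in S$. By maximality $u$ has $O(1)$ double neighbours in $T$. So $u\notin T$ and $d(u,S)\ge n/3$, and we may put $u$ into $S^*$. Arguing symmetrically for $T$, we may assume that each crossing edge runs between $S^*$ and $T^*$.

Let $s=|S^*|$. It suffices to assign $s$ positions to $S^*$ and the rest to $T^*$ so that both sides receive a rich subpath, and so that the edges of $C$ between the sides are at distance at least five and can be mapped to distinct crossing edges. Indeed, each remaining vertex of $Z$ can then be placed at a source or sink on its own side, and Proposition~\ref{prop:finish} completes the embedding.

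Take three consecutive rich subpaths of total length at most $n/10$, and let $I$ be the set of indices of the edges of the middle one. Each assignment below puts the outer two on different sides.

\medskip\noindent\textbf{Case 1: }\emph{Two of the bridges can be used in opposite directions.}

Some two can also be used in the same direction, say from $S$ to $T$. Choose $i\in I$ with $e_i$ backward and assign $v_{i+1},\dots,v_{i+s}$ to $S^*$. Then $e_i$ goes from $S^*$ to $T^*$, and either direction of $e_{i+s}$ can be accommodated.

\medskip\noindent\textbf{Case 2: }\emph{There are four bridges in the same direction, say from $S$ to $T$.}

One interval can be assigned to $S^*$ if, for some $i\in I$, either $e_i$ is backward and $e_{i+s}$ is forward, or $e_{i-s}$ is backward and $e_i$ is forward. So suppose that there is no such $i$, and let $h=2s-n=o(n)$. If $i,i+h\in I$ and $e_i$ is backward, then $e_{i+s}=e_{i+h-s}$ is backward, and hence so is $e_{i+h}$. By counting backward edges, we see that $e_i$, $e_{i+s}$ and $e_{i+h}$ have the same direction for all but $o(n)$ indices $i\in I$.

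If $e_i$ and $e_{i+1}$ differ in direction, then $e_{i+11}$ differs from one of them. So for some $r\in\{10,11\}$, the edges $e_i$ and $e_{i+r}$ differ for $\Omega(n)$ indices $i\in I$. In any interval, the two ways of differing occur equally often, up to an error of $r$. Hence there are $j<i-30$ in $I$ such that $e_j$ and $e_{i+r}$ are backward while $e_{j+r}$, $e_i$ and $e_{i+s}$ are forward. Assign $v_{j+1},\dots,v_{j+r}$ and $v_{i+r+1},\dots,v_{i+s}$ to $S^*$. All four edges between the sides then leave $S^*$.
\end{proof}

\section{$G$ is $AB$-extremal}\label{sec:AB}

This is the only case in which the antidirected cycle needs a larger degree.

\begin{lemma}\label{lem:AB}
If $G$ is $AB$-extremal, then $G$ contains $C$.
\end{lemma}

\begin{proof}
Either $G[B]$ has a matching of size $\Omega(n)$, or $B\nto B$. Clean the partition, including the latter relation if it holds. A vertex of $Z$ with fewer than $n/500$ neighbours in one class is a double neighbour of all but $n/200$ vertices of the other, and we add it to the former class. Now each $z\in Z$ has at least $n/500$ neighbours in each class. Each vertex of $A$ has at most $n/400$ neighbours in $A$, and the same holds for $B$ unless $G[B]$ has a matching of size $\Omega(n)$. Let $\Delta=|A|-|B|$. For all $a\in A$,
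\begin{equation}\label{eq:AB}
d(a,A)+d(a,Z)\ge|Z|+\Delta+\delta(G)-n.
\end{equation}

A \emph{twist} is an oriented path in $G$ of length one, two or three, with ends in $A\cup B$ and interior in $Z$, whose ends lie in the same class exactly when its length is odd. For a family of disjoint twists, let $e$ be the number with both ends in $A$ minus the number with both ends in $B$. Let $z'$ be the number of vertices of $Z$ left uncovered. The family is \emph{balanced} if its size is $o(n)$ and has the parity of $n$, and $|\Delta-e|\le z'$.

Given a balanced family, we go round $C$, colouring positions alternately $A$ and $B$ and placing the twists where they fit. Each twist interchanges the colours of all later positions, so the parity condition ensures that the colouring closes up. Colour $A$ then has $(z'+e-\Delta)/2\ge0$ more positions than $A$ has vertices, and the surplus for $B$ is $(z'-e+\Delta)/2\ge0$. By Proposition~\ref{prop:finish}, it is enough to place the uncovered vertices of $Z$ in these numbers of positions of the two colours. This is certainly possible if each colour appears on $\Omega(n)$ sources and $\Omega(n)$ sinks.

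We can often arrange this by placing the last twist \emph{centrally}, as follows. Take $\Omega(n)$ blocks, not yet reached, whose sources have the same parity and whose sinks have the same parity. Place the twist so that $\Omega(n)$ of them lie on each side of it. A twist of length one fits within one step of any position, and an antidirected twist of length two fits at any source or at any sink. So we may assume the following.
\begin{itemize}
\item[$(*)$] No non-empty balanced family consists of edges and antidirected paths of length two.
\end{itemize}

If $r=\Delta-|Z|>0$, then \eqref{eq:AB} and the bound $n/400$ give a matching of size $r$ in $A$, contrary to $(*)$. If $\Delta<|Z|$, then $(*)$ rules out a matching of size $|Z|-\Delta$ in $B$, and so the roles of $A$ and $B$ are symmetric. Thus we may assume that $0\le\Delta\le|Z|$. If $Z=\emptyset$ we are done. Otherwise let $j\in\{1,2\}$ have the parity of $n$. Any $j$ disjoint edges in $A$ would be balanced. So the set $A'$ of isolated vertices of $G[A]$ contains all but $n/150$ vertices of $A$. By \eqref{eq:AB},
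\begin{equation}\label{eq:double}
\text{every $a\in A'$ has at least $\Delta+\delta(G)-n$ double neighbours in $Z$.}
\end{equation}
If $\Delta=|Z|$, we can therefore add $Z$ to $B$ and apply Proposition~\ref{prop:finish}. So $\Delta\le|Z|-j$, and any $j$ disjoint twists of length two are balanced. Every $z\in Z$ is the middle of such a twist, avoiding any given $O(1)$ other vertices.

In an alternating colouring, say that an edge has \emph{mode~$1$} if it goes from colour $A$ to colour $B$, and \emph{mode~$2$} otherwise. The mode changes exactly at through vertices. Hence a directed twist of length two fits at one of any two successive through vertices.

\medskip\noindent\textbf{Case 1: }\emph{$C$ has $\Omega(n)$ blocks of length at least two.}

Using these blocks, any twist of length two can be placed centrally. So any $j$ disjoint twists of length two give a copy of $C$.

\medskip\noindent\textbf{Case 2: }\emph{$C$ has $o(n)$ blocks of length at least two.}

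Now $C$ has $\Omega(n)$ disjoint antidirected subpaths of length ten, which we call \emph{zigzags}. Using these, any antidirected twist can be placed centrally. The first twist can go anywhere that its orientation allows, since we may choose the colouring to suit it. So we are done if there is a balanced family of $j$ twists, one antidirected, such that the other (if any) is isomorphic to a subpath of $C$.

Call $z\in Z$ \emph{pure} if it is not the middle of an antidirected twist of length two. Then either all edges between $z$ and $A\cup B$ come from $A$ or go to $B$, or all come from $B$ or go to $A$. Let $S$ and $T$ be the sets of pure vertices of these two kinds. A pure vertex satisfies
\begin{equation}\label{eq:pure}
d(z,Z)\ge|Z|+\delta(G)-n.
\end{equation}
A vertex of $S$ can fill a position of either colour in a zigzag of mode~1, and a vertex of $T$ can do so in mode~2. An edge between $S$ and $T$ is the middle edge of an antidirected twist of length three.

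Suppose that $C$ is not antidirected. Then we may assume that all vertices of $Z$ are pure, so $\Delta=0$ by \eqref{eq:double}. First let one of $S,T$ be empty, say $T$. If $n$ is even, use no twist and choose the colouring so that at least half of the zigzags have mode~1. If $n$ is odd, place a directed twist at a through vertex. The through vertices divide $C$ into arcs, whose modes then alternate, beginning with mode~1 after the twist. So for one of any two successive through vertices (or for the only one), $\Omega(n)$ zigzags have mode~1. In both cases we can place all of $S$.

Next let $S,T\ne\emptyset$. By \eqref{eq:pure}, the underlying graph of $G[Z]$ is connected, so some $s\in S$ and $t\in T$ are adjacent. If $|Z|\ge3$, take the resulting twist, together with a twist of length two if $n$ is even. This family has $|e|=1\le z'$, so we are done. If $|Z|=2$, then $G$ has a path $a\to s\to t\leftarrow b$ or $b\to t\to s\leftarrow a$ with $a\in A$ and $b\in B$. Place it at the end of a block of length at least two, and colour the rest of $C$ alternately.

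Finally, suppose that $C$ is antidirected, so $j=2$ and $\delta(G)\ge n+1$. By $(*)$ and \eqref{eq:double}, $\Delta=0$ and all vertices of $A'$ have the same double neighbour $z_0\in Z$. By $(*)$ again, all other vertices of $Z$ are pure. By \eqref{eq:pure}, the underlying graph of $G[Z\sm\{z_0\}]$ is connected. If $S,T\ne\emptyset$, then $|Z|\ge4$, and a twist of length three together with an antidirected twist through $z_0$ is balanced. Otherwise use no twist, choose the mode to suit the pure vertices, and put $z_0$ in a position of colour $B$.
\end{proof}

\section{$G$ is $ABST$-extremal}\label{sec:ABST}

The set $T$ may be small here, in which case $G[S]$ need not be almost complete.

\begin{lemma}\label{lem:ABST}
If $G$ is $ABST$-extremal, then $G$ contains $C$.
\end{lemma}

We deduce this from a statement about paths. Let $H$ be the digraph on $\{A,B,S\}$ with edges $AB$, $BA$, $AS$ and $SB$.

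\begin{prop}\label{prop:system}
Let $A,B,S,Z\subseteq V$ be disjoint, with $A,B,S$ large, $Z$ small and $|A|\approx|B|$. Suppose that $A\leftrightarrow B$ and $A\to S\to B$ hold at every vertex with $o(n)$ exceptions, and that $\delta(G[S])\ge|S|-o(n)$. Suppose that each $z\in Z$ has $\Omega(n)$ outneighbours in $B\cup S$ or $\Omega(n)$ inneighbours in $A\cup S$. Let $x,y\in S$ be distinct and have in- and outdegree $\Omega(n)$ in $S$. Then every rich path $Q\subseteq C$ on $|A\cup B\cup S\cup Z|$ vertices has a copy on this set from $x$ to $y$.
\end{prop}

\begin{proof}
Call a subpath \emph{admissible} if it has at least ten edges and can be coloured alternately $A$ and $B$ so that its first and last edges both go from $A$ to $B$. Recolouring its ends $S$ then gives a colouring by $H$. If the first and last edges of a subpath have different modes, we can split it at the first change of mode. So every subpath is, up to $O(1)$ edges, a union of at most two admissible paths.

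Choose disjoint rich subpaths $I_1,I_2,I_3$ of $Q$, each of order at most $\min\{|A|,|S|\}/10$. Inside $I_1$ take an admissible path $Q_1$ which joins two sources and has $\Omega(n)$ sources of colour $A$. Inside $I_2$ take an admissible path $Q_2$ which joins two sinks and has $\Omega(n)$ sinks of colour $B$. Let $\xi\ll\gamma\ll\eta$, where $\eta$ is small compared with all implicit constants so far. Add $O(1)$ further admissible paths avoiding $I_3$, so that the interiors of all the chosen paths have $|A|+|B|+\eta n+O(1)$ vertices in total. We arrange that any two of them share just an end or are at distance at least ten, and that they are at distance at least ten from the ends of $Q$. Deleting their interiors from $Q$ leaves a union $Q'$ of paths with $|Q'|\approx|S|-\eta n$.

We first embed $Q'$. Call a vertex of $S$ \emph{good} if its in- and outdegree in $S$ are at least $\gamma n$. At most $5\gamma n$ vertices of $S$ are not good. Reserve a random set $R\subseteq S\sm\{x,y\}$ of size $\eta n/2$. Let $Z'$ consist of the vertices of $Z$ for which at least half of the neighbours in the hypothesis lie in $S$. Assign to each a source or sink of $I_3$, as appropriate, keeping these at distance at least $20$ from each other and from the ends of $I_3$.

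Add to $G[S\sm(R\cup\{x,y\})]$ a set of $\xi n$ dummy vertices joined in both directions to all others. By Theorem~\ref{thm:DT}, the resulting digraph contains $Q'$. Erase the images of all positions within distance six of a dummy vertex, an assigned switch or an end of a component of $Q'$. Then repeatedly erase any image which is not good and is next to an erased position. Map the ends of $Q$ to $x,y$, and the other ends of components to good vertices of $R$. Map the assigned switches to $Z'$ and their neighbours to suitable good vertices of $R$. There remain at most $2\xi n$ gaps, of total order at most $6\gamma n$. Each has at least three positions and lies between two good vertices.

Two colours are available for the first position of a gap, namely $S$ and one of $A,B$. Since $H$ contains a directed triangle, at least two colours can be reached at every later position. One of these is also available for the last position. So each gap has a suitable colouring by $H$. Every good vertex has at least $\gamma\eta n/3$ inneighbours and as many outneighbours in $R$. Hence we can embed into $R$ those first and last positions which have colour $S$. The rest of the gaps can be embedded greedily into $A$, $B$ and $R$.

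In the interiors of the admissible paths, each colour now has between $\eta n/3$ and $\eta n$ more positions than its class has unused vertices. The total surplus is the number of unused vertices of $S\cup Z$. Each unused $z\in Z$ can fill a source of colour $A$ in $Q_1$ or a sink of colour $B$ in $Q_2$, and we place it there. We recolour further such sources and sinks $S$ until there is no surplus, and apply Proposition~\ref{prop:finish}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ABST}]
Clean the partition. Each $v\in S$ has $d(v,S)\ge|S|+|T|-o(n)$, and similarly for $T$. If $T$ is small, add it to $Z$. Each $z\in Z$ has at most $|A|+|B|$ edges going to $A$ or coming from $B$, so it satisfies the hypothesis of Proposition~\ref{prop:system}. By Proposition~\ref{prop:count}(ii), some edge of $G[S]$ joins vertices $x,y$ of linear in- and outdegree in $S$. Map an edge of $C$ to it and apply Proposition~\ref{prop:system} to the rest.

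If $T$ is large, the degree bounds give $|S|\approx|T|$ and show that $G[S]$ and $G[T]$ are almost complete. Choose a switch $v_i$ such that both halves of $C$ between $v_i$ and $v_{i+\lfloor n/2\rfloor}$ are rich. At each of these two positions we cross between $S$ and $T$. At a switch we use one of two disjoint bridges. At a through vertex we use a directed path of the form $SBT$ or $TAS$. Two rich paths of order $n/2+O(1)$ remain, one with both ends in $S$ and one with both ends in $T$. Each $z\in Z$ satisfies the hypothesis of Proposition~\ref{prop:system} for $(A,B,S)$ or for $(B,A,T)$. Divide the unused part of $Z$ accordingly, and divide the unused parts of $A$ and $B$ almost equally so that the totals are correct. Now apply Proposition~\ref{prop:system} twice.
\end{proof}

\section{$G$ is $q$-layered, $q\ge3$}\label{sec:layered}

In this case we must control the number of positions mapped to $B$ exactly.

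\begin{lemma}\label{lem:layered}
If $G$ is $q$-layered for some $q\ge3$, then $G$ contains $C$.
\end{lemma}

Clean the partition, let $r=n-q|B|=o(n)$ and fix $\eta\ll1/q$. If $r>0$, we have to compensate for the shortage of vertices in $B$. Let $Z_1$ be the set of vertices of $Z$ with at least $\eta n$ double neighbours in some $X_i$. A \emph{long path} is a directed path on $q$ vertices which avoids $B\cup Z_1$ and has at most one vertex in $Z$. If this vertex comes first we require it to have at least $\eta n$ outneighbours, and if it comes last at least $\eta n$ inneighbours.

\begin{prop}\label{prop:long}
There are $g=o(n)$ disjoint long paths with $r\le q|Z_1|+1.01g$.
\end{prop}

\begin{proof}
We may assume that a maximal family of disjoint long paths has size $g<r$. Choose unused $x_i\in X_i$ at random, conditioned on the event, of probability $1-o(1)$, that they induce the transitive tournament with this order. Let $f(u)=d(u,\{x_1,\dots,x_{q-1}\})-(q-2)$. Summing the degrees of the $x_i$ gives $\sum_{u\notin B}f(u)\ge r$. Always $f(u)\le q$, and $f(x_i)=0$. For a vertex $u$ on one of our paths, the expectation of $f(u)$ is at most $1+2q^2\eta$ if $u\in Z$, and at most $o(1)$ otherwise. So we can choose the $x_i$ so that the paths contribute at most $1.01g$ to the sum.

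It remains to show that no unused $u\notin B\cup Z_1$ has $f(u)>0$. Such a $u$ has at least $q-1$ edges to the path $x_1\dots x_{q-1}$, so it can be inserted into it, possibly at an end. This gives a new long path unless, say, $u\in Z$ comes first and has fewer than $\eta n$ outneighbours. But then $u$ has at least $(1-\eta)n$ inneighbours and is the last vertex of a new long path. Either way we contradict maximality.
\end{proof}

\begin{prop}\label{prop:doublecolour}
Let $P$ be an oriented path on $q$ vertices with a sink, and let $1\le i\le q-2$. Then $P$ has a colouring by the transitive tournament on $1,\dots,q-1$ which uses $i$ twice and every other colour once.
\end{prop}

\begin{proof}
Call a vertex \emph{minimal} if it has indegree zero. Consider a union of oriented paths with at least four vertices, at least two of them minimal. We claim that some minimal vertex can be deleted so as to leave at least two minimal vertices. If not, there are exactly two, and neither is the only inneighbour of any vertex. In a topological order starting with these two, the third vertex is then their common outneighbour and has no further edge. The same follows for the fourth vertex, which gives a cycle.

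The path $P$ has at least two minimal vertices. Delete $i-1$ vertices as in the claim and colour them $1,\dots,i-1$. Give colour $i$ to two minimal vertices of the remainder, and colour the rest in topological order.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:layered}]
Going round $C$, we choose the positions of colour $B$, which we call \emph{hubs}. The non-empty paths between successive hubs are \emph{gaps}. A gap with $q-1+k$ vertices has \emph{gain} $k$. To obtain exactly $|B|$ hubs we need total gain $r$. Any gap with no directed path on $q$ vertices can be coloured by $X_1,\dots,X_{q-1}$. Unless stated otherwise, gaps are \emph{standard}: they have $q-1$ vertices and use each of these colours once.

In one half of $C$, mark $\Omega(n)$ switches at distance at least $10q$, alternately sources and sinks. Do this so that the indices of the sources are congruent modulo $q$, and so are those of the sinks. The \emph{offset} at a marked switch $v_s$ is the number $d\in\{1,\dots,q\}$ such that, with standard gaps, the last hub before $v_s$ is $v_{s-d}$. A gap of gain $k$ lowers all later offsets by $k$ modulo $q$. A \emph{$(d,d')$-gap} at $v_s$ has hubs $v_{s-d}$ and $v_{s+d'}$. We describe four operations at marked sources. Reversing all edges and the order of the $X_i$ gives their analogues at marked sinks.

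\begin{enumerate}[(O1)]
\item If $d,d'\le q-1$, then a $(d,d')$-gap can be coloured. So we can move between any two offsets in $\{1,\dots,q-1\}$, and the gain is the old offset minus the new one.

\item Let $z\in Z$ have $\Omega(n)$ outneighbours. We can place $z$ at $v_s$, in a $(1,1)$-gap if it has $\Omega(n)$ outneighbours in $B$, and otherwise in a $(2,2)$-gap with both neighbours in some $X_i$. Using (O1) before and afterwards, we restore the original offset with total gain $0$.

\item Take two long paths whose last vertices are not in $Z$. Use a $(1,q)$-gap at one marked source and a $(q,1)$-gap at the next. If such a gap is directed, it starts at the source and we map it to one of the long paths. Otherwise we simply colour it. If a long path starts at a vertex of $Z$ with few outneighbours in $B$, we replace the $1$ by $2$ as in (O2). Together with (O1), this restores the original offset with total gain $q$.

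\item Let $z\in Z_1$ have $\eta n$ double neighbours in $X_i$. Use a $(1,q+1)$-gap. If it is directed, map it to a path of the form $X_1\dots X_i\,z\,X_i\dots X_{q-1}$. If it is not directed but contains a directed path on $q$ vertices, then it consists of this path and an extra inneighbour of its last vertex. In this case omit the first vertex from the form above and take the extra vertex in $X_1$. If this puts $z$ at an end of the gap, then $i=1$, and we lengthen the gap at that end by a double neighbour of $z$. In all other cases we simply colour the gap. Together with (O1), this again restores the original offset with total gain $q$.
\end{enumerate}

Since $q\ge3$, there is an offset $d_0\ne q$ at the marked sources for which the offset at the marked sinks is not $q$ either. Start with offset $q-1$ at the first marked source and move to $d_0$. Apply (O4) once for each vertex of $Z_1$. Of the $g$ long paths, let $g_2$ have their last vertex in $Z$ and let $g_1=g-g_2$. Apply (O3) $\lfloor g_1/2\rfloor$ times at sources and $\lfloor g_2/2\rfloor$ times at sinks. Use (O2), at sources or sinks, to cover every vertex of $Z$ which is not used in any other step. Pass $\Omega(n)$ marked sources and sinks with standard gaps, and then move to offset $1$ at the sources. If $g_1$ is odd, gain one more using the first half of (O3). The total gain is now
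$$q|Z_1|+q\lfloor g_1/2\rfloor+q\lfloor g_2/2\rfloor+(q-2)+(g_1\bmod2)\ \ge\ q|Z_1|+\max\{g,\tfrac32g-1\}.$$
This is at least $q|Z_1|+\lfloor1.01g\rfloor\ge r$. Use $o(n)$ gaps with $q-2$ vertices to reduce it to exactly $r$, and close the cycle with standard gaps.

Each colour $X_i$ is now used $|X_i|+o(n)$ times, and the errors sum to zero. Consider an unused marked sink. If its offset $d$ is at least two, replace two standard gaps by a $(d,q+1-d)$-gap followed by a gap with $q-2$ vertices. If $d=1$, put the short gap first, which makes the offset two. In both cases the longer gap has $q$ vertices and the sink lies in its interior. For any $i\le q-2$ and $j\ne i$, we can use $X_i$ twice in the longer gap by Proposition~\ref{prop:doublecolour}, and omit $X_j$ from the shorter. This moves one position from colour $X_j$ to colour $X_i$ and changes nothing else. At a marked source we can do the same for any $i\ge2$. After $o(n)$ such steps all colour classes have the right size, and Proposition~\ref{prop:finish} applies.
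\end{proof}

\section{$G$ is non-extremal}\label{sec:non}

The following lemma deals with the last case.

\begin{lemma}\label{lem:non}
If $G$ satisfies {\rm(N1)--(N3)}, then $G$ contains $C$.
\end{lemma}

\subsection{Connections with many switches}

\begin{prop}\label{prop:connect}
For every $\theta>0$ there is an $m'$ such that the following holds for each fixed oriented path $Q$ with at least $m'$ switches. If $d^+(x),d^-(x)\ge\theta n$, then for at least $0.6n$ vertices $v$ there are $\Omega(n^{|Q|-2})$ copies of $Q$ from $x$ to $v$.
\end{prop}

\begin{proof}
We may assume that $\theta<1/2$. Take $\nu$ from (N1) with $\gamma=\theta/2$, let $m'=\lceil20/\nu\rceil$ and let $\xi\ll1/|Q|$. Let $X_1$ be the neighbourhood of $x$ prescribed by the first edge of $Q$, and let $X_2,X_3,\dots$ be its successors along the rest of $Q$. By \eqref{eq:succ}, all these sets have size at least $\theta n/2$, and it suffices to show that one has size at least $0.7n$.

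Suppose not, and let $X_i$ correspond to a sink, where $i\ge2$. Then $e(X_{i-1},\ov{X_i})$ and $e(\ov{X_{i+1}},X_i)$ are at most $\xi n^2$. So $X_{i-1}\sm X_{i+1}$ sends out at most $2\xi n^2$ edges, and has size at most $2\sqrt\xi n$ by Proposition~\ref{prop:count}(i). On the other hand, (N1) gives $|X_{i+1}\sm X_{i-1}|\ge(\nu-2\xi)n$. Hence $|X_{i+1}|\ge|X_{i-1}|+\nu n/2$. The same holds at a source. Using every second switch and \eqref{eq:succ}, we obtain a set of size greater than $n$.
\end{proof}

\subsection{Embedding bounded paths}

The next lemma embeds a collection of bounded paths in such a way that a few of the vertices to be covered can be specified later.

\begin{lemma}\label{lem:absorb}
There is a $\mu>0$ such that for every $K$ there is a partition of $V$ into $O(1)$ parts with the following property. Let $p\ge\eps/2$, let $U$ contain $p|V'|+o(n)$ vertices of each part $V'$, and let $L\subseteq V$ have size at most $\mu n$. Let $F$ be a disjoint union of at most $\mu n$ oriented paths, each of order at most $K$. Suppose that $F$ has at least $\eps n/2$ sinks and $|F|\le|U|+\mu n$.

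Then there are a set $U_0\subseteq U$ with $|U_0|\le|F|$, and images in $U_0\sm L$ for the ends of the paths, such that the following holds. If $U^*\supseteq U_0$ has size $|F|$ and $d(v,U)\ge\eps n/4$ for all $v\in U^*\sm U_0$, then $G[U^*]$ contains a copy of $F$ with these ends.
\end{lemma}

\begin{proof}
Let $X,A,A',B$ be as in (N3), where $A=A'=B=\emptyset$ if $X=V$. Let $c>0$ be small in terms of $\eps$ and the sequence, and choose
$$\mu\ll\mu_1\ll\nu\ll\tau\ll\gamma\ll\rho\ll c\qquad\text{and}\qquad\eps'\ll d\ll\mu,\,1/K.$$
The regularity lemma for digraphs \cite{AS} gives clusters $V_1,\dots,V_k$ of equal size which cover all but $\eps'n$ vertices, where $1/\eps'\le k=O(1)$. We may assume that each cluster lies in at most $\eps'k$ ordered pairs which are not $\eps'$-regular, and is contained in one of $A$, $A'$, $B$ and $X\sm(A\cup A')$. The clusters and the uncovered set form our partition.

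The reduced digraph $\Gamma$ has an edge $ij$ if $(V_i,V_j)$ is $\eps'$-regular with density at least $d$. Then $\delta(\Gamma)\ge(1-3d)k$. By Corollary~\ref{cor:BL}(ii), we can label the clusters modulo $k$ so that $i(i+1)$ is an edge for all but $4dk$ values of $i$. Call $V_i$ \emph{forbidden} if $|V_i\cap L|>\sqrt\mu\,n/k$. At most $\sqrt\mu\,k$ clusters are forbidden.

\medskip\noindent\textbf{Step 1: }\emph{Colouring $F$ by $\Gamma$.}

Mark $\eps n/100$ sources and as many sinks of $F$, at distance at least six from each other and from the ends. Put each path independently into $F_0$, $F_1$ or $F_2$, with probabilities $\mu_1$, $\rho$ and $1-\mu_1-\rho$. Fix an outcome in which the vertices and both kinds of marked switches are shared proportionally.

Colour each path of $F_1\cup F_2$ independently as follows. Give its first vertex a uniformly random label, and let the label increase by one from the tail to the head of each edge. Condition on the event that this is a colouring by $\Gamma$ and that neither end receives a forbidden cluster. This event has probability at least $1-3\sqrt\mu$, so conditioning multiplies expectations by at most $1+4\sqrt\mu$. By Hoeffding's inequality, we may assume that each cluster receives at most $(|U|-|F_0|+6\sqrt\mu\,n)/k$ positions. Let $N=\lfloor c\rho n/k\rfloor$. We may also assume that all but $O(\sqrt\mu)k$ clusters are \emph{active}, meaning that they receive at least $N$ marked sources and $N$ marked sinks from each of $F_1$ and $F_2$. If $i$ is active, then $(i-1)i$ and $i(i+1)$ are edges of $\Gamma$.

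Call $V_i$ \emph{roomy} if it is active, not forbidden and contained in $X$, and $e(X,V_{i+1})\ge\gamma n|V_{i+1}|$. Let $Y$ be the union of the $V_{i+1}$ over those $i$ which fail only the last condition. Since $X\nto A$, the set $Y$ is disjoint from $A$, and $e(X,Y\cup A)\le2\gamma n^2$. As $|X|\approx n-|A|$, Proposition~\ref{prop:count}(i) gives $|Y|\le3\sqrt\gamma\,n$. So all but $4\sqrt\gamma\,k$ clusters in $X$ are roomy.

We claim that $F_0$ can be coloured, avoiding forbidden clusters, so that each roomy cluster receives at most $|F_0|/(ck)$ positions and each other cluster at most $(1-c)|F_0|/k$. In each of the following cases we colour the paths independently and apply Hoeffding's inequality.
\begin{itemize}
\item Suppose that $X=V$ and $G$ has $\Omega(n^2)$ pairs of double neighbours. Then $\Gamma$ has $ck$ disjoint $2$-cycles on roomy clusters. Wind each path around a random one, from a random starting point.
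\item Suppose that $X=V$ and $G$ has $o(n^2)$ such pairs. Then $G$ has $o(n^2)$ non-adjacent pairs, so each cluster has at most $2\eps'k$ non-neighbours in $\Gamma$. Hence at least half of the clusters can be covered by disjoint transitive tournaments of order $K$ on roomy clusters. Map each path bijectively to a random subset of a random one.
\item Suppose that $X\ne V$. By (N3), $\Gamma$ has $ck$ disjoint directed paths on $q$ roomy clusters from $A$ to $A'$. Close a random one into a directed cycle, using a random cluster of $B$ which is not forbidden, and wind the path around this cycle from a random starting point. The bound for clusters in $B$ holds since $(q+1)|B|\ge n+\Omega(n)$.
\end{itemize}

In each roomy cluster, declare $\lceil2|F_0|/(ck)\rceil$ marked sources of $F_2$ to be \emph{holes}. Then for every $i$, the number of positions of colour $i$ which are not holes is at most
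\begin{equation}\label{eq:room}
|U\cap V_i|-c|F_0|/(2k).
\end{equation}
In each active cluster, declare $N$ marked sources and $N$ marked sinks of $F_1$ to be \emph{special}.

\medskip\noindent\textbf{Step 2: }\emph{Embedding everything except the holes.}

We embed the paths into $U$ one at a time according to their colours, starting with $F_1$. For each path we first choose the images of the two neighbours of each special switch and each hole. These form a pair in one cluster. We require each member of the pair to have the expected number of unused neighbours in the next cluster along the path. For a special switch we also require the expected number of unused common neighbours in the cluster of the switch. By regularity and \eqref{eq:room}, this excludes only an $O(\eps')$-proportion of the pairs in the cluster. The usual greedy embedding along regular pairs then completes the path, with its ends outside $L$.

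For special switches we choose the pair uniformly at random among the permitted unused pairs in $U$. The image of a special switch is its \emph{occupant}. A vertex \emph{fits} a special switch or a hole if it is joined in the right direction to the images of both neighbours. We can ensure the following.
\begin{enumerate}[({A}1)]
\item Each $v$ with $d(v,U)\ge\eps n/4$ fits at least $2\tau N$ special switches in each of at least $2\tau k$ clusters.
\item Let $i$ be active and let $W\subseteq V_j$ have size at least $\tau N$. If $j(i+1)$ is an edge of $\Gamma$, then all but $\tau N$ special sources of colour $i$ are fitted by a vertex of $W$. If $(i-1)j$ is an edge, the same holds for the special sinks.
\item Each hole is fitted by at least $\gamma^4kN$ occupants in $X$.
\end{enumerate}

Note that $F_1$ uses at most $2\rho n/k$ vertices of each cluster. For (A1), suppose that $v$ has at least $\eps n/8$ outneighbours in $U$; inneighbours are treated in the same way. For at least $\eps k/20$ active clusters $i$, it has at least $\eps n/(20k)$ outneighbours in $U\cap V_{i+1}$. So it fits each special source of such a colour with conditional probability at least $(\eps/30)^2$. Chernoff's bound now gives (A1) with high probability.

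For (A2), regularity shows that at most $2\eps'|V_{i+1}|^2$ ordered pairs in $V_{i+1}$ have no common inneighbour in $W$. So each special source fails with conditional probability at most $\sqrt{\eps'}$. The probability that $\tau N$ of them fail is at most $2^N(\eps')^{\tau N/2}\le4^{-|V_j|}$, and we take a union bound over $W$, $i$ and $j$.

For (A3), note that all occupants are fixed before $F_2$ is embedded. If $i$ is roomy, then at least $\gamma k/4$ active clusters $V_j\subseteq X$ form a regular pair $(V_j,V_{i+1})$ of density at least $\gamma/2$. Each contains $2N$ occupants. So all but an $O(\eps')$-proportion of the pairs in $V_{i+1}$ have at least $\gamma^4kN$ common inneighbours among these occupants. We use only such pairs next to holes.

Let $U_0$ be the set of vertices used.

\medskip\noindent\textbf{Step 3: }\emph{Filling the holes.}

Pair the vertices of $U^*\sm U_0$ with the holes, and treat the pairs in turn. Given a vertex $v$ and a hole, we move $v$ to a special switch, move its occupant to another special switch, and so on, until an occupant moves to the hole. We use at most $3/\nu$ special switches, none of which was used for an earlier pair.

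To see that this is possible, call a cluster \emph{spoilt} if it is not active or if more than $\tau N$ of its special switches have been used. There are at most $3\mu_1n/c$ holes, so at most $\nu k/4$ clusters are spoilt. Let $W_t$ be the set of occupants of unused special switches which can be released in at most $t$ moves, starting from $v$. Let $I_t$ be the set of clusters containing at least $\tau N$ vertices of $W_t$. By (A1), $|I_1|\ge3\tau k/2$. By (A2),
$$|I_{t+1}|\ge\max\{|N^+_\Gamma(I_t)|,|N^-_\Gamma(I_t)|\}-\nu k/4.$$
So (N2) gives $|I_{t+1}|\ge|I_t|+\nu k/2$ until the clusters of $I_t$ cover all but $\tau n$ vertices of $X$. Now apply (A2) once more, with $j=i$. This shows that $W_{t+1}$ contains all but $4\tau N$ occupants in each cluster of $I_t$ which is not spoilt. Thus it misses at most $9\tau kN$ occupants in $X$. By (A3), it contains one which fits the hole.
\end{proof}

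\subsection{Cells}

The results of this subsection use only that $\delta(G)\ge n$.

\begin{lemma}\label{lem:cells}
Let $\beta>0$. Along a subsequence, there are a small set $Z$ and an ordered partition of $V\sm Z$ into \emph{cells}, with no edge from a later cell to an earlier one, such that the following hold. There are $t=O(1)$ large cells, called \emph{main} cells, and a union $Y$ of cells of size $o(n)$, which together cover all but $4\beta n$ vertices. Either $Y=\emptyset$ or $|Y|\ge3\beta n$. Moreover:
\begin{enumerate}[\rm(C1)]
\item Each main cell $D$ has $\delta(G[D])\ge|D|-|Z|$. For each $\theta>0$ there is a $\kappa>0$ such that, if $x\ne y$ have in- and outdegree at least $\theta n$ in $G[D]$, then $G[D]$ has $\kappa n$ internally disjoint directed paths of length at most $1/\kappa$ from $x$ to $y$.
\item Each main cell either contains $\Omega(n)$ disjoint transitive triangles or is \emph{bipartite}. The latter means that it has two large classes and each vertex is a double neighbour of all but $o(n)$ vertices of the other class.
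\item Two main cells are joined either by a matching of size $\Omega(n)$ or by no edge. In the latter case we call them \emph{twins}, and each the \emph{partner} of the other. Partners are unique and have the same size up to $o(n)$. Each vertex of a twin is a double neighbour of all but $o(n)$ vertices of that twin.
\item Let $D$ be a twin, a bipartite cell or $Y$. Let $D'$ be $Y$, or a main cell other than $D$ and its partner. Then each vertex in one of $D,D'$ is adjacent to all but $o(n)$ vertices in the other.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f(Z)$ be the sum of the squares of the orders of the strong components of $G-Z$. Along a subsequence, $g_j=\lim n^{-2}\min\{f(Z):|Z|\le n/j\}$ exists for every $j$. Let $g=\sup g_j$. Letting $j$ tend to infinity slowly, we find a small set $Z$ with $f(Z)=(g+o(1))n^2$. Every small set $Z'$, along any subsequence, has $f(Z')\ge(g-o(1))n^2$. The cells are the strong components of $G-Z$ in topological order.

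We may assume that the $i$th largest cell has size $(a_i+o(1))n$ for each fixed $i$. Let $t$ be minimal with $\sum_{i>t}a_i<\beta/2$, and let the $t$ largest cells be the main cells. Let $Y$ be the union of all but the $t'$ largest cells, where $t'\to\infty$ slowly. Then at most $\beta n/2$ vertices lie in the other cells.

By the choice of $Z$, deleting $o(n)$ vertices from a main cell $D$ leaves a strong component of order $|D|-o(n)$. So for each $\theta$ there is a $\kappa'>0$ such that deleting at most $\kappa'n$ vertices leaves a strong component of order more than $|D|-\theta n/2$. Any $x,y$ as in (C1) have in- and outneighbours in this component. Menger's theorem gives $\Omega(n)$ internally disjoint paths from $x$ to $y$, and at least half of them have bounded length. This property survives when we move $o(n)$ more vertices to $Z$, as we do below.

If $v$ lies in a cell $D$ and has $s$ non-neighbours outside $D\cup Z$, then
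\begin{equation}\label{eq:cell}
d(v,D)\ge|D|-|Z|+s.
\end{equation}
This completes (C1), and shows that vertices of $Y$ have $o(n)$ non-neighbours. If a largest matching between main cells $D,D'$ is small, move its vertices to $Z$. Then \eqref{eq:cell} holds with $s\ge|D'|$ in $D$ and with $s\ge|D|$ in $D'$. So $|D|\approx|D'|$, both cells are almost complete, and their vertices have only $o(n)$ other non-neighbours.

If a largest family of disjoint transitive triangles in $D$ is small, move its vertices to $Z$. All in- and outneighbourhoods in $G[D]$ are now independent. By \eqref{eq:cell}, independent sets in $D$ have size at most $|D|/2+o(n)$. So all these neighbourhoods have size $|D|/2+o(n)$, and $s=o(n)$ in \eqref{eq:cell}. Any one of them, say $I$, satisfies $I\leftrightarrow D\sm I$. Cleaning now gives (C2)--(C4). Finally, replace $Y$ by $\emptyset$ if $|Y|<3\beta n$.
\end{proof}

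Fix $\theta>0$ small compared with $\beta/(t+1)$, with $\beta|D|/n$ for each main cell $D$, and with the implicit constants in (C2) and (C3). The \emph{core} of a main cell $D$ is the set of vertices with in- and outdegree at least $\theta n$ in $G[D]$. By Proposition~\ref{prop:count}(ii), it misses at most $4\theta n+o(n)$ vertices of $D$. If $Y\ne\emptyset$, split its cells, in order, into sets $Y^-,Y^0,Y^+$ with $|Y^\pm|\approx\beta n$. Otherwise let these sets be empty. A vertex is \emph{good} if it lies in a core or in $Y^0$. Good vertices have in- and outdegree at least $\theta n$.

\begin{lemma}\label{lem:junction}
There is an $m\ge10$ such that the following hold for all distinct good vertices $x,y$ whose cells are not partners.
\begin{enumerate}[\rm(i)]
\item Suppose that the cell of $x$ precedes that of $y$ and at least one of them is a main cell. Then there are $\Omega(n)$ internally disjoint directed paths of bounded length from $x$ to $y$, with interiors in the main cells containing $x$ or $y$.
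\item Let $Q$ be a fixed oriented path with a switch, whose first and last blocks have length at least $m$. Let $Q^+$ be obtained by lengthening the last block by one. Then one of $Q,Q^+$ has $\Omega(n)$ internally disjoint copies from $x$ to $y$ with interiors outside $Y^0\cup Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from (C1), (C3) and (C4). For (ii), it suffices to find one copy of $Q$ or $Q^+$ whose interior avoids an arbitrary set of $\kappa'n$ vertices, where $\kappa'\ll\kappa,1/|Q|$. All choices below are made outside this set.

Let $\ell=\lceil1/\kappa\rceil$ and $m=10\ell^2$. In a main cell which is not bipartite, any two core vertices are joined by a directed path of length exactly $m-1$. To see this, use (C1) to pass through $2\ell$ transitive triangles in the core, using in each the edge from its first vertex to its last. Continue through further core vertices until the length lies between $m-1-2\ell$ and $m-1-\ell$, and then go to the target. Finally, take the longer way round a suitable number of the triangles.

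The \emph{home} of $x$ is its cell if this is a main cell. If $x\in Y^0$, its home is $Y^+$ if the edge of $Q$ at $x$ leaves $x$, and $Y^-$ otherwise. Define the home of $y$ in the same way. Let $Q'$ be an initial subpath of $Q$ of length at least $m-1$. Consider the vertices at which a copy of $Q'$ can end, if it starts at $x$ and then stays in the home of $x$. We claim that they include all but $6\theta n$ vertices of the home, or of one of its classes if it is bipartite.

For a bipartite cell we embed greedily. For $Y^\pm$, (C4) shows that every large subset contains a transitive tournament on $|Q|$ suitable neighbours of $x$. For any other main cell, take a set $T$ of $6\theta n$ vertices. Consider its successors along the reverse of the part of $Q'$ which follows the first $m-1$ edges. By \eqref{eq:succ}, this part has a copy which starts in the core and ends in $T$. We join $x$ to it by a path of length $m-1$. This proves the claim, and the same holds for $y$ and final subpaths of $Q$.

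Suppose that the homes differ. If one is $Y^\pm$ or a bipartite cell, then almost all pairs between them are adjacent, in the direction given by the order of the cells. Otherwise (C3) gives a large matching between them. In both cases, one of the two edges at the first switch of $Q$ has a suitable direction. We apply the claim to the subpaths on either side of this edge and find an edge between the two resulting sets.

Suppose that the homes coincide. In $Y^\pm$ we use a transitive tournament of common neighbours of $x$ and $y$. In a bipartite cell we greedily embed whichever of $Q,Q^+$ has the right parity. In any other cell we embed all but the last $m-1$ edges so as to end in the core, and then join to $y$.
\end{proof}

\subsection{Splitting $C$ and $G$}

Take $\mu$ from Lemma~\ref{lem:absorb}, let $\beta\ll\mu$, and fix the cells, $\theta$ and $m$ as above. Let $m_0=2m'+1$, with $m'$ from Proposition~\ref{prop:connect}, and choose $1/K\ll1/m_1\ll1/m_0,1/m$.

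Call a subpath of $C$ \emph{busy} if it has at most $m_1$ edges and at least $m_0$ switches. Busy paths exist since $C$ has $\eps n$ sinks. Divide $C$ into intervals of order between $K/2$ and $K$. For each interval in which some busy path starts, choose one which starts first and one which starts last. The components of the union of the chosen paths are \emph{joints}. There are at most $4n/K$ joints, each of length at most $4m_1$. Deleting their interiors leaves a collection of arcs, and an arc containing a busy path lies within one interval. Let $F$ be the union of the arcs of order at most $K$.

The other arcs contain no busy path, so they have at most $2m_0n/m_1$ switches in total. In each of these arcs, take every block of length at least $3m$ and remove $m$ edges from both ends. The resulting directed paths are \emph{pieces}. The paths between successive pieces of the same arc are \emph{junctions}. Since the arc has no busy subpath, each junction has length at most $3m(m_0+1)$, and so do the two ends of the arc outside the pieces. We add these ends to the adjacent joints. Each junction satisfies the hypothesis of Lemma~\ref{lem:junction}(ii). Number the pieces $Q_1,\dots,Q_r$ along $C$, starting after a joint, and let $\Lambda=\sum|Q_j|$.

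The joints have total length at most $24m_1n/K$, and the junctions have total length at most $6mm_0(m_0+1)n/m_1$. So $F$ has at least $\eps n/2$ sinks, and $|F|\ge\eps n$. We may assume that $|F|\approx(p+11\beta)n$ for a constant $p\ge\eps/2$.

Put each cell of $Y^0$, and each vertex outside $Y^0\cup Z$, independently into $U$, $R$ or $W$, with probabilities $p$, $\beta$ and $1-p-\beta\ge10\beta$. With high probability the following hold.
\begin{enumerate}[(R1)]
\item Up to $o(n)$, the sets $U,R,W$ share proportionally each main cell, the set $Y^0$, and each part given by Lemma~\ref{lem:absorb}. All but $o(n)$ vertices $v$ have $d(v,U)\ge\eps n/4$. Each main cell $D$ has $\delta(G[D\cap W])\ge|D\cap W|-o(n)$.
\item Each family of paths given by (C1) or Lemma~\ref{lem:junction}, where $Q$ ranges over the junctions, has $\Omega(n)$ members with interior in $R$.
\item There is a set $L$ of size at most $5\theta n$, containing only $o(n)$ good vertices, such that for all distinct $x,y\notin L$ each joint has $\Omega(n)$ internally disjoint copies from $x$ to $y$ with interior in $R$.
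\end{enumerate}
Indeed, (R2) and the last part of (R1) follow from Chernoff's bound. The rest of (R1) follows from Chebyshev's and Markov's inequalities, since the cells of $Y^0$ have size $o(n)$. Apply these two inequalities also to the counts in Proposition~\ref{prop:connect}, for all $Q$ of length at most $6m_1$. For all but $o(n)$ vertices $x$ of in- and outdegree at least $\theta n$, we find that at least $0.55|R|$ vertices of $R$ are reached by $\Omega(n^{|Q|-2})$ copies of $Q$ with interior in $R$. Splitting a joint into two paths with $m'$ switches each gives (R3). The implicit constant in (R2) does not depend on $m_1$ or $K$, and that in (R3) does not depend on $K$.

\subsection{Embedding the pieces}

Two consecutive vertices of a path form a \emph{good pair} if both are good and outside $L$, and they lie in the same main cell or both lie in $Y^0$.

\begin{lemma}\label{lem:pieces}
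$G$ contains disjoint copies of $Q_1,\dots,Q_r$ which use only $o(n)$ vertices outside $W$ and which begin and end with good pairs. For at most one $j<r$, the ends of $Q_j$ and $Q_{j+1}$ which face each other on $C$ lie in partner cells. If there is such a $j$, then some bridge between these two cells avoids all the copies.
\end{lemma}

\begin{proof}
We start with three constructions. First, let $D$ be a main cell. By (R1) and Corollary~\ref{cor:BL}(ii), $D\cap W$ is covered by $o(n)$ disjoint directed paths. Trim these to start and end in the core, and join them through $R$. This gives a directed path $P_D$ in $D$ with good ends which covers all but $5\theta n$ vertices of $D\cap W$.

Second, we can \emph{insert} $P_D$ into a directed path which avoids $D$ and its partner. We put it just before the first vertex lying in a later cell, or at the end if there is none, after deleting the run of vertices of $Z$ immediately preceding this point. Inserting several cells creates $O(1)$ jumps from a cell to a later one. In our applications either both ends of a jump are good or one of them lies in a twin. So by (R2) or (C4), each jump can be replaced by a short directed path through $R$.

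Third, we can \emph{cut} pieces from a directed path. Work from one end, and slide each new piece along until it begins and ends with good pairs. Each pair which is not good causes at most two steps. The paths below change between the main cells, $Y^0$ and $Z$ only $o(n)$ times, because every return to an earlier cell uses a vertex of $Z$. So cutting wastes at most $25(t+1)\theta n$ vertices. This is much less than $\beta n$ and than each $|P_D|$.

Let $2c$ be the number of vertices of $W$ in twins, and let $M$ be the number in $Y^0$ and the other main cells. By (R1) and the choice of $p$,
\begin{equation}\label{eq:supply}
M+2c\ge(1-p-7\beta)n-o(n)\ge\Lambda+3\beta n.
\end{equation}
We will divide the twins into a \emph{left} and a \emph{right} side so that partners are separated. Each side contains $c+o(n)$ vertices of $W$. Let $\lambda_j=|Q_1|+\dots+|Q_j|$.

\medskip\noindent\textbf{Case 1: }\emph{For some $0\le j\le r$, both $\lambda_j$ and $\Lambda-\lambda_j$ are at most $M+c-\beta n$.}

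This includes the case when there are no twins. Choose the sides arbitrarily. If there are twins and $0<j<r$, define $D^*$ as follows. It is the last twin on the left side if $Q_j$ points towards $Q_{j+1}$, and the first otherwise. Reserve a bridge $x,u,y$ between $D^*$ and its partner with $x,y\in R$. No edge joins these two cells and no double neighbours lie in different cells, so $u\in Z$.

Consider the subdigraph induced by $(Y^0\cap W)\cup(Z\sm\{u\})$. A vertex of $Y^0\cap W$ has at most one edge to each omitted vertex other than $u$. So Corollary~\ref{cor:BL}(i) gives a directed path in this subdigraph which covers $Y^0\cap W$. Insert $P_D$ for each main cell $D$ which is not a twin. Divide the resulting path into two, and insert the left twins into one part and the right twins into the other. By \eqref{eq:supply} and the case assumption, we can do this so that the two paths have at least $\lambda_j+\beta n/2$ and $\Lambda-\lambda_j+\beta n/2$ vertices.

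Cut $Q_{j+1},\dots,Q_r$ from the right path. Cut $Q_j,\dots,Q_1$ from the left path, starting at its last vertex if $Q_j$ points towards $Q_{j+1}$ and at its first vertex otherwise. Then the end of $Q_j$ facing $Q_{j+1}$ lies in $D^*$ or in no twin, as required.

\medskip\noindent\textbf{Case 2: }\emph{There is no such $j$.}

Let $j$ be maximal with $\lambda_j\le M+c-\beta n$. Then $j<r$, and \eqref{eq:supply} gives
$$\lambda_j<c-2\beta n,\qquad\Lambda-\lambda_{j+1}<c-2\beta n,\qquad|Q_{j+1}|>M+\beta n.$$
Apply Corollary~\ref{cor:BL}(i) to the union of $Y^0\cap W$, $Z$ and all the twins. We obtain a directed path covering $Y^0\cap W$ and the twins, and it meets each twin in at most $|Z|+1$ subpaths. Replace each of these which has more than four vertices by a path on four vertices with the same ends, whose middle vertices form a good pair in $W$. Insert $P_D$ for the other main cells. Trim the path so that it begins and ends with good pairs, and so that these pairs do not lie in the same twin. The resulting path $P$ has between $M-\beta n$ and $M+o(n)$ vertices, and it contains a good pair in every twin.

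We will lengthen $P$ to a copy of $Q_{j+1}$. Choose the sides so that the end of $P$ facing $Q_j$ is not in a right twin and its other end is not in a left twin. By (C3) and (C4), almost all unused vertices of $W\sm L$ on one side lie on a single directed path. Cut $Q_1,\dots,Q_j$ from the left such path and $Q_{j+2},\dots,Q_r$ from the right one. By \eqref{eq:supply}, at least $|Q_{j+1}|-|P|+\beta n$ vertices of $W\sm L$ in twins are still unused. Insert such vertices one at a time into good pairs of $P$ in their own twins, until $|P|=|Q_{j+1}|$. No facing ends lie in partner cells.
\end{proof}

\subsection{Finding a copy of $C$}

\begin{proof}[Proof of Lemma~\ref{lem:non}]
Embed the pieces by Lemma~\ref{lem:pieces}, and remove from $U$ and $R$ the $o(n)$ vertices used by them and by the bridge. Consider the junctions in order. If Lemma~\ref{lem:junction}(ii) supplies $Q^+$ rather than $Q$, lengthen the junction by one. To compensate, shift the copy of the next piece one position along $C$ and discard the vertex at its far end. The new far end belongs to the same good pair.

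Apply Lemma~\ref{lem:absorb} to $F$, $U$ and $L$. This fixes $U_0$ and the ends of the paths of $F$. Next embed the joints greedily through $R$ using (R3), which is possible since $K$ is large in terms of $m_1$. Then embed the junctions through $R$ using (R2), which is possible since $m_1$ is large in terms of $m$ and $m_0$. If a junction has its ends in partner cells, use the reserved bridge at one of its switches and embed the rest of it greedily in these two cells, again inside $R$.

Let $U^*$ consist of $U_0$ and all vertices not yet used, so $|U^*|=|F|$. By (R1), only $o(n)$ vertices $v$ have $d(v,U)<\eps n/4$. Suppose that such a $v$ lies in $U^*\sm U_0$. At most $12\beta n$ vertices lie outside $U$ and the pieces. So the number of edges between $v$ and the pieces is at least
$$n-\eps n/4-24\beta n\ge\Lambda+\eps n/5.$$
A directed path $P=u_1\dots u_\ell$ has at least $d(v,V(P))-\ell-2$ indices $i$ such that $u_{i-1}v$ and $vu_{i+1}$ are edges. Hence $v$ can replace any one of at least $\eps n/6$ interior vertices of the pieces. Make such replacements for all these $v$, at pairwise non-adjacent positions, always releasing a vertex of degree at least $\eps n/4$ to $U$. The new set $U^*$ satisfies the condition of Lemma~\ref{lem:absorb}, and the resulting copy of $F$ completes a copy of $C$.
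\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Along a subsequence of our counterexamples, either $G$ is extremal or, by Lemma~\ref{lem:structure}, it satisfies (N1)--(N3). So one of Lemmas~\ref{lem:ST}, \ref{lem:AB}, \ref{lem:ABST}, \ref{lem:layered} and~\ref{lem:non} gives a contradiction.
\end{proof}

\subsection{A correction concerning paths}\label{sec:paths}

The argument given for the corollary in the introduction requires the added vertex of the cycle to be mapped to the added vertex of $G$. Theorem~\ref{thm:main} does not allow the image of a position to be prescribed, and the proof above does not supply this. \emph{That corollary is therefore not proved here and should be read as an open statement.} It is not used anywhere in the paper. What the argument does prove is the following weaker assertion. If $n$ is large, $\delta(G)\ge n-1$, and $C'$ is an oriented cycle on $n+1$ vertices which has at least $\eps n$ sinks and is not antidirected, then $G$ contains the Hamilton path $C'-v$ for some $v\in V(C')$.

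\begin{thebibliography}{99}

\bibitem{AS} N.~Alon and A.~Shapira, Testing subgraphs in directed graphs, \emph{J. Comput. System Sci.} 69 (2004), 354--382.

\bibitem{BL} K.~A.~Berman and X.~Liu, Cycles through large degree vertices in digraphs: a generalization of Meyniel's theorem, \emph{J. Combin. Theory Ser. B} 74 (1998), 20--27.

\bibitem{Cai} M.~Cai, A counterexample to a conjecture of Grant, \emph{Discrete Math.} 44 (1983), 111.

\bibitem{D} L.~DeBiasio, Inheritance of expansion and oriented Hamilton cycles in robust expanders: a regularity-free proof, arXiv:2610.09072.

\bibitem{DKMOT} L.~DeBiasio, D.~K\"uhn, T.~Molla, D.~Osthus and A.~Taylor, Arbitrary orientations of Hamilton cycles in digraphs, \emph{SIAM J. Discrete Math.} 29 (2015), 1553--1584.

\bibitem{DM} L.~DeBiasio and T.~Molla, Semi-degree threshold for anti-directed Hamiltonian cycles, \emph{Electron. J. Combin.} 22 (2015), P4.34.

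\bibitem{DT} L.~DeBiasio and A.~Treglown, Arbitrary orientations of Hamilton cycles in directed graphs of large minimum degree, arXiv:2505.09793.

\bibitem{GH} A.~Ghouila-Houri, Une condition suffisante d'existence d'un circuit hamiltonien, \emph{C. R. Acad. Sci. Paris} 251 (1960), 495--497.

\bibitem{Grant} D.~D.~Grant, Antidirected Hamiltonian cycles in digraphs, \emph{Ars Combin.} 10 (1980), 205--209.

\bibitem{HT1} R.~H\"aggkvist and A.~Thomason, Oriented Hamilton cycles in digraphs, \emph{J. Graph Theory} 19 (1995), 471--479.

\bibitem{HT2} R.~H\"aggkvist and A.~Thomason, Oriented Hamilton cycles in oriented graphs, in \emph{Combinatorics, Geometry and Probability}, Cambridge University Press, 1997, 339--353.

\bibitem{Kelly} L.~Kelly, Arbitrary orientations of Hamilton cycles in oriented graphs, \emph{Electron. J. Combin.} 18 (2011), P186.

\bibitem{KSS} J.~Koml\'os, G.~N.~S\'ark\"ozy and E.~Szemer\'edi, Blow-up lemma, \emph{Combinatorica} 17 (1997), 109--123.

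\bibitem{RRS} V.~R\"odl, A.~Ruci\'nski and E.~Szemer\'edi, A Dirac-type theorem for $3$-uniform hypergraphs, \emph{Combin. Probab. Comput.} 15 (2006), 229--251.

\bibitem{SS} N.~Sauer and J.~Spencer, Edge disjoint placement of graphs, \emph{J. Combin. Theory Ser. B} 25 (1978), 295--302.

\bibitem{Thom} A.~Thomason, Paths and cycles in tournaments, \emph{Trans. Amer. Math. Soc.} 296 (1986), 167--180.

\bibitem{WWZ} G.~Wang, Y.~Wang and Z.~Zhang, Arbitrary orientations of cycles in oriented graphs, arXiv:2504.09794.

\end{thebibliography}

\end{document}
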